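\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title{On the problem of repeated gcds for harmonic sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Suppose that $n_1,\ldots,n_k$ have all pairwise gcds larger than a constant,
  and that each $d$ is the gcd of at most
  \[
    d^2\exp\!\left(-(2+\eps)\frac{\log d\,\log\log\log d}{\log\log d}\right)
  \]
  pairs. We prove that there are pairwise disjoint residue classes with moduli
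  $n_1,\ldots,n_k$, and that the exponent $2$ of $d$ is optimal. In 1992 Sun
  conjectured that fewer than $2d-1$ pairs are always permissible. Our result
  confirms this for large gcds, but not for small ones. The main tools are a
  cyclic encoding of prime factors by residues, Rankin's trick, and a greedy
  ordering of the graph of gcds.
\end{abstract}

\maketitle

\section{Introduction}

Several questions in combinatorial number theory depend on which integers can
be the moduli of pairwise disjoint residue classes. Erd\H{o}s and
Szemer\'edi~\cite{es1968}, Croot~\cite{croot2003}, and de la Bret\`eche, Ford
and Vandehey~\cite{bdfv2013} studied how many distinct moduli up to $x$ such a
family can have. Margolis and Schnabel~\cite{ms2019} used the analogous
question for cosets to verify the Herzog--Sch\"onheim conjecture for small
groups.

A sequence $n_1,\ldots,n_k$ of positive integers is called \emph{harmonic} if
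there are integers $a_i$ for which the classes $a_i\pmod{n_i}$ are pairwise
disjoint. Writing $d_{ij}=\gcd(n_i,n_j)$, this is the requirement that
\begin{equation}\label{eq:disjoint}
  a_i\not\equiv a_j\pmod{d_{ij}}\qquad(1\leq i<j\leq k).
\end{equation}
Huhn and Megyesi~\cite{hm1982} proposed a characterization of harmonic
sequences by reciprocal sums, and Sun~\cite{sun1992b} showed that it fails. In
this paper we study sufficient conditions in terms of the counts
\[
  e(d):=\#\{(i,j): 1\leq i<j\leq k,\ d_{ij}=d\}.
\]
The problem is to find how fast $e(d)$ may grow while still forcing the
sequence to be harmonic.

Huhn and Megyesi proved that the sequence is harmonic if $e(1)=0$ and
$e(d)\leq1$ for all $d$~\cite{hm1982}. Sun~\cite{sun1992a} showed that
$e(d)<\sqrt{(d+7)/8}$ is enough, and Chen~\cite{chen1998} later relaxed this
hypothesis. Sun conjectured in~\cite{sun1992a} that the sequence is harmonic
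whenever
\begin{equation}\label{eq:sun}
  e(d)<2d-1\qquad\text{for all }d.
\end{equation}
The sequences $(2,2,2)$ and $(3,6,6,6,6,6)$ show that \eqref{eq:sun} cannot be
relaxed at $d=2$ or at $d=3$. We know of no earlier sufficient condition that
allows $e(d)$ to grow faster than linearly.

Our main result allows almost quadratic growth. For large $x$, put
\[
  L(x):=\exp\!\left(\frac{\log x\,\log\log\log x}{\log\log x}\right).
\]

\begin{thm}\label{thm:main}
  For every $\eps>0$ there is $d_0=d_0(\eps)$ such that every sequence
  $n_1,\ldots,n_k$ satisfying
  \begin{equation}\label{eq:hyp}
    e(d)\leq\frac{d+6}{8}\quad(d<d_0),
    \qquad
    e(d)\leq\frac{d^2}{L(d)^{2+\eps}}\quad(d\geq d_0)
  \end{equation}
  is harmonic.
\end{thm}

The factor $L(d)^{2+\eps}$ is $d^{o(1)}$. The next theorem shows that some
unbounded factor is necessary.

\begin{thm}\label{thm:example}
  There is an absolute constant $C$ with the following property. For every
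  $D\geq3$ there is a sequence $n_1,\ldots,n_k$ with all $d_{ij}\geq D$,
  \[
    e(d)\leq\frac{Cd^2}{\log\log d}\quad(d\geq D),
    \qquad\text{and}\qquad \sum_{i=1}^k\frac1{n_i}>1.
  \]
  This sequence is not harmonic.
\end{thm}

Thus the largest permissible growth of $e(d)$ is $d^{2-o(1)}$. In particular,
Sun's conjecture holds for every sequence whose pairwise gcds all exceed an
absolute constant. We do not prove the conjecture for sequences with small
gcds, where \eqref{eq:hyp} asks more than \eqref{eq:sun}. We also leave open
the true size of the correction factor, between $\log\log d$ and
$L(d)^{2+\eps}$.

Here is an outline of the argument. Join $i$ and $j$ by an edge of color
$d_{ij}$. Once $a_j$ is chosen, this edge excludes a proportion $1/d_{ij}$ of
the choices for $a_i$. So the residues can be chosen greedily if every set of
vertices contains a vertex at which these proportions sum to less than $1$.
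Knowing only that $e(d)\leq cd$, this method stops at about $c=1/4$, because
one vertex may meet very many colors.

We reduce the number of colors that matter by restricting the choice of
$a_i$. Suppose that $n_i$ has many prime factors in one dyadic interval. We
arrange these primes in a cycle, and require the residue of $a_i$ modulo each
of them to determine the next prime on the cycle. Each larger prime factor
likewise points to a smaller one. If $a_i\equiv a_j\pmod{d_{ij}}$ and $d_{ij}$
contains one of these primes, then following the pointers shows that $d_{ij}$
contains the whole cycle. The primes on the cycle are close together, so the
pointers are cheap to encode, and enough freedom remains to make such a
congruence very unlikely.

The remaining prime factors of $n_i$ are thinly spread. They generate only
$L(x)^{1+o(1)}$ divisors up to $x$, for $x$ in the relevant range. A color $d$
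then costs about $\sqrt{e(d)}/d$ at each vertex where it still matters, and
\eqref{eq:hyp} makes the total small.

Letting the residue modulo one prime record another prime factor of the
modulus is an old idea. It underlies the constructions of disjoint classes
with distinct moduli in~\cite{es1968,croot2003,bdfv2013}, where the moduli are
chosen to suit the encoding. Here the moduli are given, and we need the cycle
and the leftover freedom. The graph colored by gcds, with a set of vertices
attached to each color and a double count over these sets, appears in the work
of Fornal and Sun~\cite{fs2026} on necessary conditions. The ordering of the
vertices is a weighted form of that of Szekeres and Wilf~\cite{sw1968}.

There is a related problem for groups. The indices of pairwise disjoint cosets
in a group need not form a harmonic sequence: Menon~\cite{menon2026} realized
$(6,6,6,10,15)$ in $A_5$. Our theorems show that this extra freedom does not
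change the exponent.

\begin{cor}
  For a real number $\theta$, the following are equivalent.
  \begin{enumerate}
    \item $\theta<2$.
    \item For some $D$, every sequence with all $d_{ij}\geq D$ and
      $e(d)\leq d^\theta$ for all $d$ is harmonic.
    \item For some $D$, every such sequence is the sequence of indices of
      pairwise disjoint left cosets in some group.
  \end{enumerate}
\end{cor}

\begin{proof}
  If $\theta<2$, then $d^\theta\leq d^2L(d)^{-3}$ for large $d$, so
  Theorem~\ref{thm:main} gives (2). Taking the group $\ZZ$, we see that (2)
  implies (3). The indices of pairwise disjoint cosets have reciprocal sum at
  most $1$, as one sees in the finite quotient by the core of the intersection
  of the subgroups. So Theorem~\ref{thm:example}, applied with $D$ large,
  shows that (3) fails for $\theta\geq2$.
\end{proof}

Section~\ref{sec:reduction} sets up the graph and derives
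Theorem~\ref{thm:main} from two propositions. Section~\ref{sec:divisors}
contains the arithmetic estimates. The two propositions are proved in
Sections~\ref{sec:encoding} and~\ref{sec:weighted}, and
Theorem~\ref{thm:example} in Section~\ref{sec:example}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:reduction}

The letters $p$ and $q$ denote primes. Besides Mertens' estimates, we use the
classical bounds $\pi(x)\leq2x/\log x$, $\sum_{p\leq x}\log p\ll x$ and
$\omega(d)\ll\log d/\log\log d$; see~\cite[Chapter~2]{mv2007}.

Since $\sum_p1/(p\log p)$ converges, we can fix an absolute constant
$P=2^{r_0}$ such that
\begin{equation}\label{eq:P}
  \log P\geq64,\qquad
  \prod_{p>P}\left(1+\frac{448}{p\log p}\right)\leq1+10^{-6}.
\end{equation}
Define
\[
  \lambda(d):=\prod_{\substack{p\mid d\\ p>P}}\left(1+\frac{64}{\log p}\right).
\]
For $r\geq r_0$, the \emph{block} $B_r$ is the set of primes in
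$(2^r,2^{r+1}]$.

Let $n\geq1$ and $u\geq2$ be integers. Suppose that some block contains more
than $u$ prime factors of $n$, and let $B_r$ be the first such block. The prime
factors of $n$ in $B_r$ form the \emph{cluster} of $(n,u)$, and all prime
factors of $n$ greater than $2^r$ are called \emph{marked}. If there is no such
block, no prime is marked. Let $f_u(n)$ be the largest divisor of $n$ with no
marked prime factor. By construction,
\begin{gather}
  \text{each block contains at most $u$ prime factors of }f_u(n),
    \label{eq:thin}\\
  f_{u'}(n)\mid f_u(n)\qquad\text{whenever }2\leq u'\leq u.
    \label{eq:monotone}
\end{gather}

The first proposition provides the sets from which the residues are chosen.

\begin{prop}\label{prop:lists}
  There are nonempty sets $A_u(n)\subseteq\ZZ/n\ZZ$, for $n\geq1$ and
  $u\geq2$, with the following property. Let $2\leq u'\leq u$, let
  $d=\gcd(n,n')$, and fix $b\in A_{u'}(n')$. If $a$ is uniformly distributed
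  on $A_u(n)$, then
  \[
    \PP\bigl(a\equiv b\ (\mathrm{mod}\ d)\bigr)\leq
    \begin{cases}
      \lambda(d)/d&\text{if }d\mid f_u(n)\text{ and }d\mid f_u(n'),\\
      u^{-u/2}&\text{otherwise}.
    \end{cases}
  \]
\end{prop}

For $K\geq1$, let $u(K)$ be the least integer $u\geq2$ with
$u^{u/2}\geq100K$. This function is nondecreasing, and
\begin{equation}\label{eq:u}
  u(K)=(2+o(1))\frac{\log K}{\log\log K}.
\end{equation}
Consider the complete graph on $[k]=\{1,\ldots,k\}$ in which the edge $ij$ has
color $d_{ij}$. For a nonempty set $S\subseteq[k]$ and $u=u(|S|)$, let $E(S)$
be the set of edges $ij$ inside $S$ for which $d_{ij}$ divides both $f_u(n_i)$
and $f_u(n_j)$.

\begin{prop}\label{prop:weights}
  Assume \eqref{eq:hyp}, with $d_0$ sufficiently large in terms of $\eps$.
  Then every nonempty $S\subseteq[k]$ satisfies
  \[
    \sum_{ij\in E(S)}\frac{\lambda(d_{ij})}{d_{ij}}\leq0.49\,|S|.
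  \]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}, given
  Propositions~\ref{prop:lists} and~\ref{prop:weights}]
  Each edge has two ends. By Proposition~\ref{prop:weights}, every nonempty
  $S$ therefore contains a vertex $i$ with
  \[
    \sum_{j:\,ij\in E(S)}\frac{\lambda(d_{ij})}{d_{ij}}\leq0.98.
  \]
  Starting from $S=[k]$, remove such vertices one at a time, and relabel so
  that they are removed in the order $k,k-1,\ldots,1$. Then
  \begin{equation}\label{eq:order}
    \sum_{j:\,jK\in E([K])}\frac{\lambda(d_{jK})}{d_{jK}}\leq0.98
    \qquad(1\leq K\leq k).
  \end{equation}

  We choose $a_K\in A_{u(K)}(n_K)$ for $K=1,2,\ldots,k$ in turn. Suppose that
  $a_1,\ldots,a_{K-1}$ have been chosen, and let $a$ be uniform on
  $A_{u(K)}(n_K)$. Since $u(j)\leq u(K)$ for $j<K$,
  Proposition~\ref{prop:lists} applies to each $a_j$. Together with
  \eqref{eq:order}, it gives
  \[
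    \sum_{j<K}\PP\bigl(a\equiv a_j\ (\mathrm{mod}\ d_{jK})\bigr)
    \leq0.98+\frac{K-1}{100K}<1.
  \]
  Hence some value of $a$ avoids all these congruences, and we take it as
  $a_K$. The resulting residues satisfy \eqref{eq:disjoint}.
\end{proof}

\section{Two divisor estimates}\label{sec:divisors}

We first show that an integer satisfying \eqref{eq:thin} has few small
divisors, however many prime factors it has in total.

\begin{lem}\label{lem:rankin}
  Fix $A>0$. Let $f$ be a positive integer with at most
  $A\log x/\log\log x$ prime factors in each block. Then, as $x\to\infty$ and
  uniformly in $f$,
  \[
    \#\{d\leq x:d\mid f\}\leq L(x)^{1+o(1)}.
  \]
\end{lem}

\begin{proof}
  Put $\ell=\log x$ and $s=\log\log\ell/\log\ell$, so that $x^s=L(x)$ and
  $\ell^{-s}=1/\log\ell$. Rankin's trick gives
  \[
    \#\{d\leq x:d\mid f\}\leq\sum_{d\mid f}\Bigl(\frac xd\Bigr)^s
    \leq L(x)\exp\Bigl(\sum_{p\mid f}-\log(1-p^{-s})\Bigr).
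  \]
  We split the last sum into three parts.

  A prime $p\leq\sqrt\ell$ contributes at most
  $-\log(1-2^{-s})\ll\log\log\ell$, so these primes contribute
  $O(\sqrt\ell\log\log\ell)$ in total.

  If $p>\sqrt\ell$ and $x$ is large, then $p^{-s}\leq(\log\ell)^{-1/2}\leq1/2$,
  and so $-\log(1-p^{-s})\leq2p^{-s}$. The primes in $(\sqrt\ell,\ell]$
  therefore contribute at most $\pi(\ell)\ll\ell/\log\ell$.

  For large $x$, every prime $p>\ell$ lies in a block. These primes contribute
  at most
  \[
    \frac{2A\ell}{\log\ell}\sum_{r:\,2^{r+1}>\ell}2^{-rs}
    \ll\frac{A\ell}{\log\ell}\cdot\frac{\ell^{-s}}{s}
    =\frac{A\ell}{\log\ell\,\log\log\ell}.
  \]
  The whole sum is thus $O_A(\ell/\log\ell)=o(\log L(x))$.
\end{proof}

The second estimate says that the factor $\lambda(d)$ is harmless.

\begin{lem}\label{lem:lambda}
  We have $\lambda(d)=L(d)^{o(1)}$ as $d\to\infty$. Moreover, for all
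  $t\geq1$,
  \[
    \sum_{d\leq t}\bigl(\lambda(d)^3-1\bigr)\leq10^{-6}\,t.
  \]
\end{lem}

\begin{proof}
  The first claim follows from $1\leq\lambda(d)\leq2^{\omega(d)}$. For the
  second, write $\lambda(d)^3=\sum_{m\mid d}\xi(m)$. The function $\xi$ is
  multiplicative, nonnegative, and supported on squarefree integers whose
  prime factors exceed $P$. Since $(1+z)^3-1\leq7z$ for $0\leq z\leq1$, we have
  $\xi(p)\leq448/\log p$. By \eqref{eq:P},
  \[
    \sum_{d\leq t}\bigl(\lambda(d)^3-1\bigr)
    \leq t\sum_{m>1}\frac{\xi(m)}m\leq10^{-6}\,t.\qedhere
  \]
\end{proof}

\section{The key encoding of prime factors}\label{sec:encoding}

In this section we prove Proposition~\ref{prop:lists}. The lemma below sets
aside a small part of $\ZZ/p\ZZ$ for naming other primes, with more room for
the primes close to $p$.

\begin{lem}\label{lem:code}
  Let $p\in B_r$ and $m=\pi(2^{r+1})$. Then $\ZZ/p\ZZ$ can be partitioned into
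  a set $F(p)$ and sets $I(p,q)$, one for each prime $q\leq2^{r+1}$ other than
  $p$, so that
  \[
    |F(p)|\geq\frac p{\lambda(p)},\qquad
    |I(p,q)|\geq\sqrt{\frac m{|\pi(p)-\pi(q)|}}.
  \]
\end{lem}

\begin{proof}
  The integer $g=|\pi(p)-\pi(q)|$ lies in $[1,m]$, and each value of $g$ comes
  from at most two primes $q$. We give $I(p,q)$ the size
  $\lceil\sqrt{m/g}\,\rceil\leq2\sqrt{m/g}$. These sizes add up to at most
  \[
    4\sum_{g\leq m}\sqrt{\frac mg}\leq8m\leq8\pi(2p)
    \leq\frac{32p}{\log p}\leq\frac p2,
  \]
  so the sets can be chosen pairwise disjoint. Let $F(p)$ be the complement of
  their union. As $(1-z)^{-1}\leq1+2z$ for $0\leq z\leq1/2$, we get
  $p/|F(p)|\leq1+64/\log p=\lambda(p)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lists}]
  Fix once and for all a partition as in Lemma~\ref{lem:code} for each $p>P$.
  For $p\leq P$ put $F(p)=\ZZ/p\ZZ$.

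  Suppose that $(n,u)$ has a cluster $q_1<\cdots<q_t$, contained in $B_r$, so
  that $t\geq u+1$. Define a map $\sigma$ on the marked primes as follows. Put
  $\sigma(q_1)=q_t$. For any other marked prime $p$, let $\sigma(p)$ be the
  largest prime factor of $n$ below $p$. In both cases $\sigma(p)$ is marked,
  and the set $I(p,\sigma(p))$ is defined. Starting from any marked prime, the
  iterates of $\sigma$ descend to $q_1$ and then run through the whole cluster.

  Let $A_u(n)$ be the set of $a\in\ZZ/n\ZZ$ such that, for every $p\mid n$,
  \[
    a\bmod p\ \in
    \begin{cases}
      F(p)&\text{if $p$ is not marked},\\
      I(p,\sigma(p))&\text{if $p$ is marked}.
    \end{cases}
  \]
  By the Chinese remainder theorem, this set is nonempty, and the reductions of
  a uniform $a\in A_u(n)$ modulo powers of distinct primes are independent.

  Let $n,n',u,u',b,d$ be as in the proposition, and let $\sigma'$ be the map
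  attached to $(n',u')$, if that pair has a cluster. We may assume that some
  $a\in A_u(n)$ satisfies $a\equiv b\pmod d$, since otherwise the probability
  is $0$. The sets in Lemma~\ref{lem:code} are disjoint, so each prime
  $p\mid d$ satisfies one of the following:
  \begin{enumerate}
    \item $p$ is marked for neither $(n,u)$ nor $(n',u')$;
    \item $p$ is marked for both, and $\sigma(p)=\sigma'(p)$.
  \end{enumerate}

  Suppose first that (1) holds for all $p\mid d$. Then $d\mid f_u(n)$ and
  $d\mid f_{u'}(n')$, so $d\mid f_u(n')$ by \eqref{eq:monotone}. We are
  therefore in the first case of the proposition. If $p^w\parallel d$ with
  $w\geq1$, then $a\bmod p^w$ is uniform on $|F(p)|p^{w-1}$ classes. Hence
  \[
    \PP\bigl(a\equiv b\ (\mathrm{mod}\ d)\bigr)
    \leq\prod_{p^w\parallel d}\frac1{|F(p)|p^{w-1}}\leq\frac{\lambda(d)}d.
  \]

  Now suppose that (2) holds for some $p\mid d$. Then $d\nmid f_u(n)$, so we
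  are in the second case. The prime $\sigma(p)=\sigma'(p)$ divides both $n$ and
  $n'$, and hence divides $d$. It is marked for $(n,u)$, so it also
  satisfies~(2). Iterating, we find that $q_1\cdots q_t\mid d$.

  Put $m=\pi(2^{r+1})$ and $g_j=\pi(q_j)-\pi(q_{j-1})$ for $2\leq j\leq t$.
  Then $g_2+\cdots+g_t\leq m$. The residue $a\bmod q_j$ is uniform on
  $I(q_j,q_{j-1})$. By Lemma~\ref{lem:code} and the inequality between the
  arithmetic and geometric means,
  \[
    \PP\bigl(a\equiv b\ (\mathrm{mod}\ d)\bigr)
    \leq\prod_{j=2}^t\sqrt{\frac{g_j}m}
    \leq(t-1)^{-(t-1)/2}\leq u^{-u/2}.\qedhere
  \]
\end{proof}

\section{Double counting and the weighted estimate}\label{sec:weighted}

We turn to Proposition~\ref{prop:weights}. Fix $S$, and put $K=|S|$ and
$u=u(K)$. Let $c(d)$ be the number of edges of color $d$ in $E(S)$. Then
\begin{equation}\label{eq:c}
  c(d)\leq e(d),\qquad\sum_dc(d)\leq\binom K2.
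\end{equation}
The colors below $d_0$ can be handled without using the definition of $E(S)$.

\begin{lem}\label{lem:small}
  We have $\displaystyle\sum_{d<d_0}\frac{\lambda(d)c(d)}d\leq0.48K$.
\end{lem}

\begin{proof}
  Note that $c(1)=0$ by \eqref{eq:hyp}. Write $H_m=\sum_{j\leq m}1/j$. Using
  $1/d\leq1/(2K)+\max\{0,1/d-1/(2K)\}$ together with \eqref{eq:hyp} and
  \eqref{eq:c}, we obtain
  \begin{align*}
    \sum_{d<d_0}\frac{c(d)}d
    &\leq\frac{K-1}4+\sum_{d=2}^{2K}\frac{d+6}8\Bigl(\frac1d-\frac1{2K}\Bigr)\\
    &=\frac38K+\frac34H_{2K}-\frac{31}{16}+\frac7{16K}.
  \end{align*}
  We claim that this is at most $15K/32$. For $K=1,2,3$ its values are $0$,
  $19/32$ and $1.17\ldots$, which satisfy the claim. For $K\geq4$ we use
  $H_{2K}\leq\log(2K)+\gamma+1/(4K)$, where $\gamma$ is Euler's constant, and
  $\log(2K)\leq\log16-1+K/8$. These give the bound
  \[
    \frac{15}{32}K+\frac34(\log16-1+\gamma)-\frac{31}{16}+\frac5{8K}
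    \leq\frac{15}{32}K+1.763-1.937+0.157<\frac{15}{32}K.
  \]

  It remains to bound $\sum_{d<d_0}c(d)x_d$, where $x_d=(\lambda(d)-1)/d$. We
  have $c(d)\leq d$ for $d<d_0$. By Lemma~\ref{lem:lambda}, the terms with
  $d\leq K$ contribute at most $10^{-6}K$. The same lemma and partial summation
  give
  \[
    \sum_{K<d<d_0}c(d)x_d^3\leq\sum_{d>K}\frac{\lambda(d)^3-1}{d^2}
    \leq\frac{2\cdot10^{-6}}K.
  \]
  By H\"older's inequality and \eqref{eq:c},
  \[
    \sum_{K<d<d_0}c(d)x_d
    \leq\Bigl(\frac{K^2}2\Bigr)^{2/3}\Bigl(\frac{2\cdot10^{-6}}K\Bigr)^{1/3}
    <0.008K.
  \]
  The lemma follows, since $15/32+10^{-6}+0.008<0.48$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weights}]
  By Lemma~\ref{lem:lambda}, we may take $d_0$ so large that
  \[
    \lambda(d)\leq\min\{d^{1/10},L(d)^{\eps/4}\}\qquad(d\geq d_0).
  \]
  We divide the colors $d\geq d_0$ into three ranges, and show that each range
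  contributes at most $K/300$ to $\sum\lambda(d)c(d)/d$. With
  Lemma~\ref{lem:small}, this will prove the proposition.

  First let $d\geq K^2$. Then
  $\lambda(d)/d\leq d^{-9/10}\leq d_0^{-2/5}/K$. By \eqref{eq:c}, these colors
  contribute at most $d_0^{-2/5}K/2$, which is at most $K/300$ for large $d_0$.

  Next let $d\leq K^{1/3}$. This range is empty unless $K\geq d_0^3$. Since
  $c(d)\leq d^2$, it contributes at most
  \[
    \sum_{d\leq K^{1/3}}d^{11/10}\leq K^{7/10}\leq d_0^{-9/10}K\leq K/300.
  \]

  Finally, let $K^{1/3}<d<K^2$. This range is empty unless $K>\sqrt{d_0}$, so
  we may assume that $K$ is large in terms of $\eps$. Put
  \[
    V_d:=\{i\in S:d\mid f_u(n_i)\}.
  \]
  Every edge of color $d$ in $E(S)$ has both ends in $V_d$. Therefore
  \[
    c(d)\leq\min\{e(d),|V_d|^2\}\leq|V_d|\sqrt{e(d)}
    \leq|V_d|\,d\,L(d)^{-1-\eps/2}.
  \]
  Interchanging the sums over colors and vertices, we see that this range
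  contributes at most
  \begin{equation}\label{eq:double}
    \sum_{i\in S}\
    \sum_{\substack{d\mid f_u(n_i)\\ K^{1/3}<d<K^2}}L(d)^{-1-\eps/4}.
  \end{equation}
  Cover $(K^{1/3},K^2)$ by $O(\log K)$ intervals $(x,2x]$ with
  $x\geq K^{1/3}$. For such $x$, \eqref{eq:u} gives
  $u\leq7\log(2x)/\log\log(2x)$. By \eqref{eq:thin} and
  Lemma~\ref{lem:rankin}, each $f_u(n_i)$ has at most
  $L(2x)^{1+o(1)}=L(x)^{1+o(1)}$ divisors in $(x,2x]$. The function $L$ is
  eventually increasing, so this interval contributes at most
  \[
    L(x)^{-\eps/4+o(1)}\leq L(K^{1/3})^{-\eps/8}
  \]
  to the inner sum in \eqref{eq:double}. Hence \eqref{eq:double} is
  $O\bigl(K\log K\cdot L(K^{1/3})^{-\eps/8}\bigr)$. This is at most $K/300$
  once $d_0$ is large.
\end{proof}

\begin{rmk}
  No bound on $e(d)$ was used in the first of the three ranges. So
  \eqref{eq:hyp} is needed only for $d<\max\{d_0,k^2\}$.
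\end{rmk}

\section{Sequences that are not harmonic}\label{sec:example}

The sequence of $N+1$ copies of $N$ is not harmonic, and has
$e(N)\sim N^2/2$. To save an unbounded factor, we spread the moduli over many
divisors of $N$.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
  Let $y$ be large and let $Q=\prod_{p\leq y}p$. For $h\mid Q$, put
  \[
    \kappa(h):=\prod_{p\mid h}\frac1{2p^2},
    \qquad\text{and let}\qquad
    V:=\sum_{h\mid Q}h\kappa(h)=\prod_{p\leq y}\Bigl(1+\frac1{2p}\Bigr).
  \]
  By Mertens' theorem, $V\asymp\sqrt{\log y}$. Choose an integer $T$ with
  $V/2\leq T<V$, and put $N=T\,2^{\pi(y)}Q^2$. Then
  \[
    m_h:=\frac{N\kappa(h)}T=2^{\pi(y)-\omega(h)}\Bigl(\frac Qh\Bigr)^2
  \]
  is a positive integer. Our sequence consists of $m_h$ copies of $N/h$ for
  each $h\mid Q$. Its reciprocal sum is
  \[
    \sum_{h\mid Q}\frac{m_hh}N=\frac VT>1,
  \]
  so it is not harmonic.

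  We have $\gcd(N/h,N/h')=N/\operatorname{lcm}(h,h')$. Thus every gcd has the
  form $d=N/H$ with $H\mid Q$, and is at least $Q$. In particular all gcds are
  at least $D$ once $y$ is large. For $d=N/H$,
  \begin{align*}
    e(d)&\leq\frac12\sum_{\operatorname{lcm}(h,h')=H}m_hm_{h'}
    =\frac{N^2}{2T^2}\prod_{p\mid H}\Bigl(\frac1{p^2}+\frac1{4p^4}\Bigr)\\
    &=\frac{d^2}{2T^2}\prod_{p\mid H}\Bigl(1+\frac1{4p^2}\Bigr)
    \leq\frac{d^2}{T^2}.
  \end{align*}
  Since $\log N\ll y$, we have $\log\log d\ll\log y\ll T^2$. Hence
  $e(d)\ll d^2/\log\log d$, with an absolute implied constant.
\end{proof}

\end{document}
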